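\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
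\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Uniqueness of degenerations beyond K-semistability]{Uniqueness of degenerations of Fano varieties beyond K-semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range in which a K-semistable limit of a family of log Fano pairs is unique. Allowing base change, the largest stability threshold of any other limit equals $1-\eta$, where $\eta$ is the optimal constant in Fujita's criterion for uniform K-stability of the given limit. There is no other limit if $\eta\geq 1$. In dimension $n$, it follows that the separatedness theorem of Blum and Xu holds for limits with thresholds $\delta\ge\delta'$ satisfying $\delta+n\delta'\geq n+1$, and this region is optimal. With no stability assumption, we prove that the limit is unique up to a contractible space of choices: the limits with threshold at least $c$ form a simplicial complex that is empty or contractible.
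\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Limits of families of Fano varieties}
A family of Fano varieties over a punctured curve often has many klt Fano limits, and K-stability is the tool that chooses among them. The resulting moduli theory rests on the following statements, all of which are now theorems.
\begin{enumerate}[(I)]
\item \textsc{Boundedness and openness}: K-semistable log Fano pairs with fixed numerical invariants are bounded \cite{Jia20,XZ21}, and K-semistability is an open condition \cite{BLX22}.
\item \textsc{Separatedness}: Two K-semistable limits of one family have a common K-semistable special degeneration. If one of them is K-stable, the two completed families coincide. This is the theorem of Blum and Xu \cite[Theorem 1.1]{BX19}, refined to S-completeness in \cite{ABHLX20}.
\item \textsc{Properness}: A K-semistable family has a K-semistable limit after a finite base change \cite{BHLLX21,LXZ22}.
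\end{enumerate}

K-semistability is the condition $\delta\geq1$ on the stability threshold. Statements (I) and (III) remain true for the condition $\delta\geq c$, for any $0<c\leq 1$ (for (III), see \cite{BHLLX21,BLXZ25}). Statement (II) does not. In this paper we determine how far its hypothesis can be weakened, and what replaces its conclusion when the hypothesis is removed.

\subsection{Sharp separatedness result}
For a divisor $E$ over a log Fano pair $(Z,\Delta)$, let $A(E)$ be its log discrepancy. Let $S(E)$ and $T(E)$ be the expected and the maximal order of vanishing of $-K_Z-\Delta$ along $E$. Set
\[
\delta(Z,\Delta):=\inf_E\frac{A(E)}{S(E)}
\qquad\text{and}\qquad
\eta(Z,\Delta):=\inf_E\frac{A(E)-S(E)}{T(E)-S(E)}.
\]
The second number is the best constant in Fujita's valuative criterion for uniform K-stability \cite{Fuj19}. The pair is K-semistable if and only if $\eta\geq0$, and by \cite{LXZ22} it is K-stable if and only if $\eta>0$. Moreover, $\eta\geq1$ if and only if Tian's invariant $\alpha=\inf_E A(E)/T(E)$ is at least $1$.

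Our first main result identifies $1-\eta$ as the exact threshold for uniqueness.

\begin{thm}\label{t-main}
Let $(X,\Delta)\to C$ be a $\Q$-Gorenstein family of log Fano pairs over a smooth pointed curve $0\in C$. Assume that $(X_0,\Delta_0)$ is K-semistable, and set $\eta:=\eta(X_0,\Delta_0)$. Consider a second such family $(X',\Delta')\to C$, subject to no stability condition, and an isomorphism
\[
\phi:(X,\Delta)\times_CC^\circ\to(X',\Delta')\times_CC^\circ
\]
over $C^\circ:=C\setminus0$. Set $c:=\min\{\delta(X'_0,\Delta'_0),1\}$.
\begin{enumerate}[(1)]
\item Above the threshold: If $c>1-\eta$, then $\phi$ extends to an isomorphism over $C$.
\item At the threshold: If $c=1-\eta$, then $(X_0,\Delta_0)$ and $(X'_0,\Delta'_0)$ have a common special degeneration with $\delta\geq c$.
\item Sharpness for every family: If $\eta<1$, then after a finite base change of $(X,\Delta)\to C$ there exist $(X',\Delta')$ and $\phi$ such that $\delta(X'_0,\Delta'_0)=1-\eta$ and $\phi$ does not extend to an isomorphism.
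\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The case $c=1$ of (1) and (2) is the theorem of Blum and Xu. That theorem is an input to our proof.
\item If $\alpha(X_0,\Delta_0)\geq1$, then (1) applies to every $X'$. Criteria of this kind go back to Park and Cheltsov \cite{Par01,Che09}. Theorem \ref{t-main} covers the whole range between this case and the previous one.
\item A converse to \cite{BX19} of a different nature, in terms of CM degrees, is proved in \cite{Fre26}.
\end{enumerate}
\end{rem}

In terms of the two stability thresholds alone, the answer is as follows.

\begin{cor}\label{c-region}
Let $(X,\Delta)\to C$ and $(X',\Delta')\to C$ be $\Q$-Gorenstein families of $n$-dimensional log Fano pairs, and let $\phi$ be an isomorphism between them over $C^\circ$. Let $\delta$ and $\delta'$ be the stability thresholds of the special fibers, and assume $\delta\geq\delta'$.
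\begin{enumerate}[(1)]
\item If $\delta+n\delta'>n+1$, then $\phi$ extends to an isomorphism over $C$.
\item If $\delta+n\delta'\geq n+1$, then the special fibers have a common special degeneration.
\end{enumerate}
Both bounds are optimal for every $n\geq 1$. Within the region $\delta\geq\delta'>0$, the conclusion of (1) fails in some example at every rational point with $\delta+n\delta'\leq n+1$. The conclusion of (2) fails at a dense set of points with $\delta+n\delta'<n+1$.
\end{cor}

These examples have nonzero boundary, and we do not determine the best numerical region when $\Delta=0$. Theorem \ref{t-main} itself is sharp with or without a boundary.

The proof also gives an analogue, for K-semistable pairs, of the optimal destabilization theorem of \cite{BLZ22,LXZ22}.

\begin{cor}\label{c-eta}
Let $(Z,\Delta)$ be a K-semistable log Fano pair with $\alpha(Z,\Delta)<1$. Then $\eta(Z,\Delta)$ is rational and is computed by a divisor over $Z$. Furthermore, $1-\eta(Z,\Delta)$ is the maximum of $\delta$ over the central fibers of all non-trivial special test configurations of $(Z,\Delta)$.
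\end{cor}

\subsection{The space of all limits}\label{ss-space}
By Theorem \ref{t-main} and Corollary \ref{c-region}, neither conclusion of (II) survives in general. We show that uniqueness always survives in a homotopical form.

Let $K$ be the function field of $C$, and fix a log Fano pair $(X_K,\Delta_K)$ over $K$. A \emph{model} is an extension of it to a family of log Fano pairs over $R=\cO_{C,0}$, possibly after a finite base change. Let $t$ be a uniformizer and set
\[
B_q:=\Spec R[x_0,\dots,x_q]/(x_0\cdots x_q-t).
\]
The torus $\T_q:=\{u_0\cdots u_q=1\}\subset\mathbb G_m^{q+1}$ acts on $B_q$ by scaling the coordinates. A \emph{$q$-link} is a $\T_q$-equivariant family of log Fano pairs over $B_q$, equivariantly identified over $\{t\neq0\}$ with the pullback of $(X_K,\Delta_K)$. Its \emph{vertices} are the $q+1$ models obtained by restricting to the curves $\{x_j=1\text{ for all }j\neq i\}\simeq\Spec R$. Its \emph{central fiber} is the fiber over the origin.

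A $1$-link is the kind of family that appears in the definition of S-completeness. Its restrictions to the two axes are special test configurations, which degenerate the special fibers of its two vertices to the central fiber.

For $c\in[0,1]$, we define a simplicial complex $\fB_c$. Its vertices are the models whose special fiber has $\delta\geq c$. A set of $q+1$ models is a simplex if, after a finite base change, it is the set of vertices of a $q$-link whose central fiber has $\delta\geq c$. In particular, $\fB_0$ contains all models. By semicontinuity, $\fB_c$ is empty when $c>\delta(X_{\oK},\Delta_{\oK})$. Our second main result treats all other values of $c$.

\begin{thm}\label{t-contr}
Let $(X_K,\Delta_K)$ be any log Fano pair over $K$, and let $c$ satisfy $0\leq c\leq\min\{\delta(X_{\oK},\Delta_{\oK}),1\}$.
\begin{enumerate}[(1)]
\item The complex $\fB_c$ is contractible.
\item If $c>0$, then $\fB_c$ is a single point if and only if it has a vertex whose special fiber satisfies $\eta>1-c$.
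\item If $c>0$, then the diameter of $\fB_c$ is bounded in terms of $c$, the dimension, the volume, and a common denominator of the coefficients of $\Delta_K$.
\end{enumerate}
\end{thm}

For $X_K=\PP^n$, $\Delta_K=0$ and $c=1$, the vertices are the rational points of the Bruhat--Tits building of ${\rm PGL}_{n+1}$ over $\oK$. Thus $\fB_c$ may be regarded as a building attached to an arbitrary Fano variety. For $c<1$, two vertices need not be adjacent, so the complex cannot be contracted along geodesics in the usual way.

Several earlier results are related. The works \cite{AHLH23,BHLLX21,BLXZ25} improve a given model step by step until its threshold is optimal. Liu and Xu \cite{LX24} prove that the Koll\'ar valuations in the dual complex of a fixed complement of a klt singularity form a path connected set. For Mori fiber spaces, the Sarkisov program and its relations give a connected and simply connected complex \cite{HM13,BLaZ21}. Degenerations over several parameters, similar to our links, are used for Calabi--Yau pairs in \cite{BL26}.

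\subsection{Summary of the paper}
Both theorems use the fact that a lower bound $\delta\geq b$ can be traded for K-semistability after adding a boundary $(1-b)D$ with $D\sim_\Q-K_Z-\Delta$. This idea is due to \cite{BL22,BLZ22,LXZ22}, following a conjecture of Donaldson. The difficulty is that a divisor that is general on one model is very special on another. Section \ref{s-prelim} fixes notation and states the results that we quote.

In Section \ref{s-threshold} we prove Theorem \ref{t-main} and its corollaries. The inequality $c\geq1-\eta$ says precisely that $(X_0,\Delta_0+(1-c)D)$ is K-semistable for \emph{every} $D$. This lets us choose $D$ to suit $X'$. For the converse, we increase the coefficient of a very singular $D$ until K-semistability is just lost, and then take an optimal degeneration.

Section \ref{s-boundary} contains two results on the auxiliary divisors. They can be chosen invariant under a given torus, and K-semistability depends on their coefficients in a polyhedral way.

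In Section \ref{s-contr} we prove Theorem \ref{t-contr}. We fix $b$ slightly smaller than $c$. For a divisor $D$ on the generic fiber, we consider the subcomplex $\fB(D)$ of models that become K-semistable after adding $(1-b)D$.

\medskip
\noindent{\bf Step 1:} We attach a lattice of anticanonical sections to each model. We show that vertices of $\fB(D)$ span a simplex exactly when their lattices lie in one apartment. It follows that all finite intersections of the $\fB(D)$ are empty or contractible.

\medskip
\noindent{\bf Step 2:} Using torus-invariant divisors, we show that the $\fB(D)$ cover $\fB_c$. We then compare the nerve of this cover with the nerve of a cover of the convex set of divisors $D$. Moving along a segment of boundaries is the method of \cite{HM13,LX24}; here we use simplices of boundaries of every dimension.

\section{Preliminaries on families and K-stability}\label{s-prelim}

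\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic $0$, and we use the terminology of \cite{KM98}. A \emph{log Fano pair} $(Z,\Delta)$ is a projective klt pair of positive dimension, with $\Delta$ an effective $\Q$-divisor and $-K_Z-\Delta$ ample. An \emph{anticanonical divisor} on it is an effective $\Q$-divisor $D\sim_\Q-K_Z-\Delta$.

Let $B$ be a regular integral scheme, essentially of finite type over $k$. A \emph{($\Q$-Gorenstein) family of log Fano pairs} over $B$ consists of a flat projective morphism $\pi:X\to B$ with geometrically normal and connected fibers, and an effective $\Q$-divisor $\Delta$ whose support contains no fiber. We require that $-K_{X/B}-\Delta$ is $\Q$-Cartier and $\pi$-ample and that the geometric fibers are klt. A test configuration is \emph{special} if it is such a family, and its central fiber is then a \emph{special degeneration}. A product test configuration with non-trivial action counts as non-trivial.

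We use two standard facts without further comment.
\begin{itemize}
\item If $m\Delta$ is integral and $m(K_{X_b}+\Delta_b)$ is Cartier, then $m(K_{X/B}+\Delta)$ is Cartier near $X_b$. Indeed, its sheaf is Cohen--Macaulay \cite[5.25]{KM98}, so it restricts to a reflexive sheaf on $X_b$. For such $m>0$, Kawamata--Viehweg vanishing shows that $\pi_*\cO_X(-m(K_{X/B}+\Delta))$ is locally free near $b$ and commutes with base change.
\item As the fibers of $\pi$ are integral, a linear equivalence of Weil divisors on the generic fiber extends to $X$ up to a pullback from $B$. In particular, let $D$ be the closure of an anticanonical divisor on the generic fiber, and let $0<b\leq1$. If $(X,\Delta+(1-b)D)$ is a family of log Fano pairs, then so is $(X,\Delta)$, and $D$ restricts to an anticanonical divisor on every fiber.
\end{itemize}

\subsection{Invariants of valuations}
Let $(Z,\Delta)$ be an $n$-dimensional log Fano pair and $L:=-K_Z-\Delta$. For a divisor $E$ over $Z$, set
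\[
S(E):=\frac1{L^n}\int_0^\infty\vol(L-xE)\,dx,\qquad T(E):=\sup_D\ord_E(D),
\]
where $D$ runs through the anticanonical divisors. We have
\begin{equation}\label{e-ST}
0<S(E)<T(E)\leq(n+1)S(E).
\end{equation}
The functions $A$ and $S$ extend to valuations $v$ of finite log discrepancy, and $A(v)\geq\delta(Z,\Delta)S(v)$. See \cite{BJ20} for these facts. The pair is K-semistable if and only if $A(E)\geq S(E)$ for all $E$, and K-stable if and only if $A(E)>S(E)$ for all $E$ \cite{Fuj19,Li17,BX19}.

Let $b\in(0,1]$ be rational and let $D$ be an anticanonical divisor. Adding $(1-b)D$ to the boundary multiplies $S$ by $b$. Hence $(Z,\Delta+(1-b)D)$ is a K-semistable log Fano pair if and only if
\begin{equation}\label{e-bD}
A(E)\geq b\,S(E)+(1-b)\ord_E(D)\quad\text{for all }E.
\end{equation}
In this case we say that $(Z,\Delta)$ is \emph{$(b,D)$-semistable}. Also, whenever $(Z,\Delta+(1-b)D)$ is klt,
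\begin{equation}\label{e-drop}
\delta(Z,\Delta)\geq b\cdot\delta(Z,\Delta+(1-b)D).
\end{equation}

\subsection{Models and links}
Fix an algebraic closure $\oK$ of $K=k(C)$ and an extension $\ord:\oK^\times\to\Q$ of the valuation at $0$. Let $\oR$ be its valuation ring. For each finite extension $K'\subset\oK$ of $K$, the ring $R':=\oR\cap K'$ is the local ring of a smooth pointed curve.

A \emph{model} of $(X_K,\Delta_K)$ is a family of log Fano pairs over some $R'$, with an identification of its generic fiber with $(X_K,\Delta_K)\times_KK'$. Two models are regarded as equal if they become isomorphic, compatibly with the identifications, after enlarging $K'$. We often omit the boundary from the notation.

Links are defined as in Section \ref{ss-space}, over any $R'$. They can be pulled back to a larger $R'$: if $t=ut'^e$ with $u$ a unit, substitute $x_0=ux_0'^e$ and $x_i=x_i'^e$ for $i>0$.

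The ring $\cO(B_q)$ is graded by the characters of $\T_q$, and the ideal of the origin $o$ is its only maximal homogeneous ideal. This has two consequences. Every equivariant vector bundle on $B_q$ has a homogeneous basis, by Nakayama's lemma. Also, the only invariant open subset containing $o$ is $B_q$. Thus an open property of the central fiber of an equivariant family holds for all fibers.

\subsection{Results from K-moduli theory}
Fix positive integers $n,N$ and a number $V>0$. For $c\in(0,1]$, let $\cF(c)$ be the set of $n$-dimensional log Fano pairs over $k$ with $N\Delta$ integral, $(-K_Z-\Delta)^n=V$ and $\delta\geq c$.

\begin{thm}\label{t-known}
The following statements hold.
\begin{enumerate}[(a)]
\item \cite{BLX22} In a family of log Fano pairs, the function $\min\{\delta,1\}$ of the geometric fibers is constructible and lower semicontinuous.
\item \cite{Jia20,XZ21} The set $\cF(c)$ is bounded. By (a), the function $\min\{\delta,1\}$ takes finitely many values on it.
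\item \cite[Theorem 1.2]{LXZ22}, \cite{BLZ22} If $\delta(Z,\Delta)\leq1$, then $\delta(Z,\Delta)$ is rational, and there is a non-trivial special test configuration whose central fiber has the same threshold. Its Futaki invariant is negative if $\delta(Z,\Delta)<1$.
\item \cite[Theorem 1.8]{LXZ22} If $c=\delta(Z,\Delta)<1$, then $(Z,\Delta)$ is $(c,D)$-semistable for some anticanonical divisor $D$.
\item \cite[Theorem 1.3]{LXZ22}, \cite{BHLLX21,AHLH23} A geometrically K-semistable log Fano pair over a finite extension of $K$ has a model with K-semistable special fiber.
\item \cite[Theorem 1.1]{BX19}, \cite[Theorem 3.3]{ABHLX20} Two models over $R'$ with K-semistable special fibers are the vertices of a $1$-link over $R'$ with K-semistable fibers. If one of the special fibers is K-stable, then the identification of the generic fibers extends to an isomorphism over $R'$.
\end{enumerate}
\end{thm}

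By (a), if the central fiber of a link has $\delta\geq c$, then so do all fibers. Setting one coordinate equal to $1$, we see that a face of a simplex of $\fB_c$ is again a simplex.

\section{The threshold for uniqueness}\label{s-threshold}

\subsection{Special degenerations as limits}
The first lemma shows that every special degeneration of one limit occurs as another limit.

\begin{lem}\label{l-realize}
Let $(X,\Delta)$ be a model, and let $(Z,\Delta_Z)$ be the central fiber of a non-trivial special test configuration of $(X_0,\Delta_0)$. Then there is a model $(X',\Delta')\neq(X,\Delta)$ with special fiber $(Z,\Delta_Z)$.
\end{lem}

\begin{proof}
Say $X$ is defined over $R$. Choose $m$ so that $m\Delta$ is integral and the $m$-th anti-log canonical divisor is Cartier and relatively very ample, both on $X$ and on the test configuration. The test configuration is then induced by a basis of $H^0(X_0,-m(K_{X_0}+\Delta_0))$ and a non-scalar diagonal one-parameter subgroup $\xi$ of ${\rm GL}_M$. Lifting the basis gives an embedding $X\subset\PP^{M-1}_R$. Make the base change $t=u^e$, and let $(X',\Delta')$ be the closure of the translate of the generic fiber by $\xi(u)$.

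The Hilbert point of $X$ is represented by a vector $h=h_0+th_1$ in a representation of ${\rm GL}_M$, where $h_0\neq0$ has entries in $k$ and $h_1$ has entries in $R$. Suppose $e$ exceeds all differences of weights of $\xi$ on this representation. Then $\xi(u)h$ and $\xi(u)h_0$ have the same limit in projective space as $u\to0$. The same reasoning applies to the Chow point of $m\Delta$. For $e\gg0$, we conclude that $X'_0=Z$ and $\Delta'_0=\Delta_Z$.

In particular $X'$ is normal. The relation $\cO(1)\sim-m(K_{X'}+\Delta')$ holds on the generic fiber, and hence on $X'$. So $(X',\Delta')$ is a model. Both models are embedded by complete linear systems. If they were equal, $\xi(u)$ would lie in $\oK^\times\cdot{\rm GL}_M(\oR)$. This is impossible, since $\xi$ is not scalar.
\end{proof}

\begin{lem}\label{l-lower}
Let $(Z,\Delta)$ be a K-semistable log Fano pair with $\eta:=\eta(Z,\Delta)<1$. Then it has a non-trivial special test configuration whose central fiber satisfies $\delta\geq1-\eta$.
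\end{lem}

\begin{proof}
Fix $c$ with $0<c<1-\eta$. By the definition of $\eta$, some divisor $E$ satisfies $A(E)<cS(E)+(1-c)T(E)$. So there is an anticanonical divisor $D$ for which \eqref{e-bD} fails at $b=c$. The real numbers $b\in[c,1]$ satisfying \eqref{e-bD} form a closed interval $[b_0,1]$ with $b_0>c$.

Take a rational number $b<b_0$ with $b_0-(n+1)(b_0-b)>c$. By \eqref{e-ST}, every divisor $F$ over $Z$ satisfies
\[
A(F)-(1-b)\ord_F(D)\geq b_0S(F)-(b_0-b)T(F)\geq c\,S(F).
\]
Thus $(Z,\Delta+(1-b)D)$ is a log Fano pair, and its threshold lies in $[c/b,1)$. Apply Theorem \ref{t-known}(c) to it and then forget $D$. By \eqref{e-drop}, we obtain a non-trivial special test configuration of $(Z,\Delta)$ whose central fiber has $\delta\geq c$.

Now let $c$ increase to $1-\eta$. The finiteness in Theorem \ref{t-known}(b) gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

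\begin{proof}[Proof of Theorem \ref{t-main}]
Assume $c\geq1-\eta$. The number $c$ is rational, and $(X_0',\Delta_0')$ is $(c,D'_0)$-semistable for some anticanonical divisor $D'_0$. For $c<1$ this is Theorem \ref{t-known}(c) and (d), and for $c=1$ any $D'_0$ works. After shrinking $C$, lift $D'_0$ to an effective divisor $D'\sim_\Q-K_{X'}-\Delta'$. Let $D$ be the closure in $X$ of its restriction to the generic fiber.

The restriction $D_0$ is an anticanonical divisor on $(X_0,\Delta_0)$. For every divisor $E$ over $X_0$, we therefore have
\begin{equation}\label{e-key}
\begin{split}
A(E)-cS(E)-(1-c)\ord_E(D_0)&\geq A(E)-S(E)-(1-c)\big(T(E)-S(E)\big)\\
&\geq(\eta+c-1)\big(T(E)-S(E)\big).
\end{split}
\end{equation}
Hence $(X_0,\Delta_0+(1-c)D_0)$ is a K-semistable log Fano pair, and it is K-stable if $c>1-\eta$.

We now apply Theorem \ref{t-known}(f) to $(X,\Delta+(1-c)D)$ and $(X',\Delta'+(1-c)D')$. This proves (1). It also gives a $1$-link with K-semistable central fiber. Forgetting $D$, we get a $1$-link with vertices $(X,\Delta)$ and $(X',\Delta')$, whose central fiber has $\delta\geq c$ by \eqref{e-drop}. Restricting it to the two axes proves (2).

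For (3), Lemmas \ref{l-lower} and \ref{l-realize} give a model $X'\neq X$ with $\delta':=\delta(X'_0,\Delta'_0)\geq1-\eta$. We have $\delta'\leq1$, because otherwise $X'_0$ would be K-stable and Theorem \ref{t-known}(f) would give $X'=X$. Part (1) then shows that $\delta'\leq1-\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-eta}]
Let $X$ be the trivial family with fiber $(Z,\Delta)$, and note that $\eta<1$. We have just seen that every other model has $\delta\leq1-\eta$. So Lemmas \ref{l-realize} and \ref{l-lower} give the description of $1-\eta$ as a maximum. It is rational by Theorem \ref{t-known}(c).

Choose $X'$ as in Theorem \ref{t-main}(3), and construct $D$ as above with $c=1-\eta$. Since $X'\neq X$, the pair $(X_0,\Delta_0+(1-c)D_0)$ is not K-stable. Hence the left side of \eqref{e-key} vanishes for some $E$, and this divisor computes $\eta$.
\end{proof}

\subsection{The optimal numerical region}
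Our examples are hyperplane arrangements, whose K-stability was determined in \cite{Fuj21}. Let $\Gamma\neq 0$ be an effective $\Q$-divisor of degree $d<n+1$ on $\PP^n$, supported on hyperplanes. Let $\mu$ be the maximum of ${\rm mult}_W(\Gamma)/{\rm codim}(W)$ over the proper linear subspaces $W$. If $\mu<1$, then $(\PP^n,\Gamma)$ is log Fano and
\begin{equation}\label{e-arr}
\delta(\PP^n,\Gamma)=\frac{(n+1)(1-\mu)}{n+1-d}.
\end{equation}
Indeed, the standard resolution of an arrangement shows that $(\PP^n,\Gamma/\mu)$ is lc, so $\ord_E(\Gamma)\leq\mu A_{\PP^n}(E)$. The K-semistability of $\PP^n$ gives $S(E)\leq\frac{n+1-d}{n+1}A_{\PP^n}(E)$. Both are equalities for the blowup of a subspace $W$ computing $\mu$.

\begin{proof}[Proof of Corollary \ref{c-region}]
Suppose $\delta+n\delta'\geq n+1$. Then $\delta\geq1$, and \eqref{e-ST} gives
\[
\eta(X_0,\Delta_0)\geq(\delta-1)/n\geq1-\min\{\delta',1\}.
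\]
The last inequality is strict if $\delta+n\delta'>n+1$. So (1) and (2) follow from Theorem \ref{t-main}.

For optimality, fix rational numbers $a\geq a'>0$ with $a+na'\leq n+1$. Set $\varepsilon:=1/(2n+2)$ and
\[
y:=\varepsilon(n+1-a-na'),\qquad z:=1-\varepsilon a-y,\qquad x:=n(1-\varepsilon a')-y.
\]
Then $0\leq y<\frac12<z$, $0<x<n$ and $x+y+z=n+\frac12$. Let $w_0,\dots,w_n$ be coordinates on $\PP^n$, and let $g,f_1,\dots,f_{2n}$ be general linear forms in $w_1,\dots,w_n$. On $X=\PP^n\times\A^1$, set
\[
F:=\sum_{j=1}^{2n}\{w_0+f_j=0\},\qquad G:=\{w_0+tg=0\},\qquad H:=\{w_0=0\},
\]
and $\Delta:=\frac x{2n}F+yG+zH$. Let $X'=\PP^n\times\A^1$ have coordinates $w_0'=t^{-2}w_0,w_1,\dots,w_n$. This defines $\phi$, which does not extend over $0$. Let $F',G',H',\Delta'$ be the birational transforms. We work over a small neighborhood of $0\in\A^1$.

On $X_0$, we have $G_0=H_0$, and the support of $\Delta_0$ has simple normal crossings. So $\mu=y+z=1-\varepsilon a$. On $X'_0$, the components of $F'_0+G'_0$ are general hyperplanes through $P=[1:0:\dots:0]$, and $P\notin H'_0$. So $\mu=\max\{(x+y)/n,z\}=1-\varepsilon a'$. By \eqref{e-arr}, the two thresholds are $a$ and $a'$. This proves the optimality of (1).

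Now assume $a+na'<n+1$, so that $y>0$. Perturb $y$ and $z$ slightly, so that their denominators become distinct primes $p$ and $p'$ that do not divide the denominator of $x/2n$. The thresholds change arbitrarily little, and we still have $x+y+z>n$. Suppose $(Z,\Delta_Z)$ is a common special degeneration. Taking limits of the divisors in the two test configurations gives effective integral divisors on $Z$ with
\[
\tfrac x{2n}F_Z+yG_Z+zH_Z=\Delta_Z=\tfrac x{2n}F'_Z+yG'_Z+zH'_Z.
\]
The multiplicities of $G_Z$ and $G'_Z$ along any prime divisor are congruent modulo $p$. They are also smaller than $1/y\leq p$, since $(Z,\Delta_Z)$ is klt. Hence $G_Z=G'_Z$, and likewise $H_Z=H'_Z$. As $G_0=H_0$, we get $G'_Z=H'_Z$.

It follows that $\Gamma:=\frac x{2n}F'_0+(y+z)G'_0$ has limit $\Delta_Z$ in the second test configuration. Since $\Gamma\sim_\Q\Delta'_0$, that test configuration remains $\Q$-Gorenstein with the closure of $\Gamma$ as boundary. By inversion of adjunction, $(\PP^n,\Gamma)$ is klt. This contradicts ${\rm mult}_P(\Gamma)=x+y+z>n$.
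\end{proof}

\section{Auxiliary boundaries}\label{s-boundary}

\subsection{Torus-invariant boundaries}
To treat links, we need a version of Theorem \ref{t-known}(d) with $D$ invariant under a torus. Such a divisor cannot be general, and its weight is forced by the vanishing of the Futaki character. We deal with the resulting base locus by twisting valuations, a technique from \cite{Li22,XZ20}.

\begin{prop}\label{p-invariant}
Let a torus $\T$ act on a log Fano pair $(Z,\Delta)$, and set $\delta:=\delta(Z,\Delta)$. Let $b$ be rational with $0<b<\min\{\delta,1\}$. Then, for sufficiently divisible $m$, there is a $\T$-eigenvector $f\in H^0(Z,-m(K_Z+\Delta))$ such that $(Z,\Delta)$ is $(b,\frac1m\dv f)$-semistable.

If $\T$ is trivial, it is enough that $-m(K_Z+\Delta)$ be very ample and $1/m\leq1-b/\delta$.
\end{prop}

\begin{proof}
We may assume the action is faithful. For divisible $m$, let
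\[
H_m:=H^0(Z,-m(K_Z+\Delta))=\bigoplus_\chi H_{m,\chi}
\]
be the weight decomposition for the canonical linearization. The points $\chi/m$ with $H_{m,\chi}\neq0$ are exactly the rational points of a rational polytope $P$. Set
\[
\bar\chi:=\lim_{m\to\infty}\frac{\sum_\chi\chi\dim H_{m,\chi}}{m\dim H_m},\qquad\lambda:=-\frac b{1-b}\bar\chi .
\]
These vectors are rational, since the numerator and denominator are eventually polynomials with rational coefficients.

Let $v$ be a $\T$-invariant valuation with $A(v)<\infty$, possibly trivial, and let $\xi$ be a real cocharacter. The twist $v_\xi$ is another such valuation, and
\begin{equation}\label{e-twist}
\frac{v_\xi(f)}m-A(v_\xi)=\frac{v(f)}m-A(v)+\frac{\ip\chi\xi}m\qquad\text{for }0\neq f\in H_{m,\chi};
\end{equation}
see \cite{Li22,XZ20} or \cite[Chapter 6]{Xu25}. Averaging over bases of eigenvectors compatible with $v$ gives
\begin{equation}\label{e-twistS}
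S(v_\xi)-A(v_\xi)=S(v)-A(v)+\ip{\bar\chi}\xi.
\end{equation}

We first check that $\lambda$ is an interior point of $P$. Let $w$ be the twist of the trivial valuation by $\xi\neq0$. It is non-trivial, because the action is faithful. Some eigenvector does not vanish at its center, so \eqref{e-twist} gives $A(w)=-\min_P\ip\cdot\xi$. By \eqref{e-twistS}, the inequality $A(w)>bS(w)$ reads $\ip\lambda\xi>\min_P\ip\cdot\xi$. As this holds for all $\xi\neq0$, the point $\lambda$ is interior.

Choose $m$ so that $1/m\leq1-b/\delta$, the space $H_{m,m\lambda}$ is nonzero, and $\bigoplus_jH_{jm,jm\lambda}$ is generated in degree one. Let $f\in H_{m,m\lambda}$ be general and set $D:=\frac1m\dv f$. By Bertini's theorem, $(Z,\Delta+\dv f)$ is lc away from the base locus of $H_{m,m\lambda}$. For invariant $v$, set
\[
\beta(v):=A(v)-bS(v)-(1-b)v(D).
\]
By \eqref{e-twist}, \eqref{e-twistS} and the choice of $\lambda$, we have $\beta(v_\xi)=\beta(v)$ for all $\xi$.

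We claim that $\beta(v)\geq0$. On the rational points of $P$, define
\[
g_v(\mu):=\inf\{v(h)/m'\mid m'>0,\ 0\neq h\in H_{m',m'\mu}\}.
\]
This function is finite, and it is convex because sections can be multiplied. So it has a supporting affine function at the interior point $\lambda$. By \eqref{e-twist}, there is then a twist $w=v_\xi$ such that $g_w$ attains its minimum at $\lambda$. This minimum is $0$, since some eigenvector does not vanish at the center of $w$. By generation in degree one, the center of $w$ is not contained in the base locus of $H_{m,m\lambda}$. Hence $w(f)\leq A(w)$, and
\begin{equation}\label{e-beta}
\beta(v)=\beta(w)\geq\Big(1-\frac b\delta-\frac1m\Big)A(w)\geq0.
\end{equation}

Thus \eqref{e-bD} holds for all $\T$-invariant divisors. Using an equivariant log resolution, we see that $(Z,\Delta+(1-b)D)$ is klt. It is K-semistable, because K-semistability can be tested on invariant divisors \cite{Zhu21}.

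If $\T$ is trivial and $-m(K_Z+\Delta)$ is very ample, there is no base locus. Then \eqref{e-beta} applies with $w=v$.
\end{proof}

\subsection{Varying the boundary}
Fix $n,N,V$, a rational number $b\in(0,1)$, and positive integers $l$ and $m_0$. Let $\Sigma:=\{s\in\R_{\geq0}^l\mid\sum s_i=1\}$. Given divisors $D_1,\dots,D_l$, write $D_s:=\sum s_iD_i$.

The next statement is of the same type as the wall crossing results of \cite{ADL24,Zho23}. We include a proof of the form that we need.

\begin{prop}\label{p-walls}
There is a finite set of rational polytopes in $\Sigma$, depending only on the data above, with the following property. Let $(Z,\Delta)\in\cF(b)$, and let $D_1,\dots,D_l$ be anticanonical divisors with each $m_0D_i$ integral. Then
\[
\{s\in\Sigma\cap\Q^l\mid(Z,\Delta)\text{ is }(b,D_s)\text{-semistable}\}
\]
is either empty or the set of rational points of one of these polytopes.
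\end{prop}

\begin{proof}
Choose a multiple $m$ of $N$ such that the $m$-th anti-log canonical divisor is very ample for every pair in $\cF(b/2)$. Each basis of $H^0(Z,-m(K_Z+\Delta))$ gives an embedding $Z\subset\PP^{M-1}$ with $M$ bounded. Let $Y$ denote $Z$, or a component of $\Delta$ or of some $D_i$. The number of these subvarieties and their degrees are bounded. So their Hilbert polynomials, and their coefficients in $\Delta$ and the $D_i$, lie in finite sets. Choose $d_0$ so that all subschemes with one of these Hilbert polynomials are $d_0$-regular.

A vector $\xi\in\Z^M$ induces a test configuration of $(Z,\Delta+(1-b)D_s)$. Denote its generalized Futaki invariant by $\Fut_s(\xi)$. For $d\geq d_0$, let $w_Y(d,\xi)$ be the total weight on the degree $d$ part of the coordinate ring of the limit of $Y$. Up to a sign convention, this is the largest total $\xi$-weight of a monomial basis of the degree $d$ part of the coordinate ring of $Y$. In particular, it extends continuously to real $\xi$. The invariant $\Fut_s(\xi)$ is a linear combination of coefficients of the polynomials $w_Y(\cdot,\xi)$. The multipliers are rational affine functions of $s$, determined by the finite data above; see \cite[\S3]{BHJ17}.

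Subdivide $\R^M$ by the hyperplanes on which two monomials of degree $d_0$ have equal weight. On the interior of a maximal cone, the limit of $Y$ is a fixed monomial subscheme, and there are finitely many possibilities for it. So $\Fut_s(\xi)$ is linear in $\xi$ on each closed cone, and it is one of finitely many functions of $(s,\xi)$ there. Choose finitely many integral generators for each cone. Evaluating at these generators gives a finite set $\cL$ of rational affine functions on $\Sigma$, depending only on the fixed data.

Let $\cL'\subset\cL$ consist of the functions that arise from the given $(Z,\Delta,D_1,\dots,D_l)$, for all choices of basis. Let $Q\subset\Sigma$ be the polytope on which they are all non-negative. Every semistable rational point lies in $Q$. Suppose that $s^0$ is a semistable rational point, and that some rational point $s^1\in Q$ is not semistable. It remains to derive a contradiction.

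Put $s^u:=(1-u)s^0+us^1$. The real numbers $u\in[0,1]$ for which $D_{s^u}$ satisfies \eqref{e-bD} form an interval $[0,u_0]$ with $u_0<1$. For $u>u_0$, \eqref{e-ST} gives
\[
A(E)-(1-b)\ord_E(D_{s^u})\geq\big(b-(n+1)(u-u_0)\big)S(E).
\]
So for rational $u$ slightly larger than $u_0$, the pair $(Z,\Delta+(1-b)D_{s^u})$ is log Fano with threshold in $[\frac12,1)$. Theorem \ref{t-known}(c) gives a special test configuration of it with negative Futaki invariant. By \eqref{e-drop}, its central fiber lies in $\cF(b/2)$ once we forget $D_{s^u}$. By the choice of $m$, the test configuration is induced by some basis and some $\xi\in\Z^M$. By linearity on cones, a function in $\cL'$ is negative at $s^u$. This contradicts $s^u\in Q$.
\end{proof}

\section{Contracting the space of limits}\label{s-contr}

In this section we prove Theorem \ref{t-contr}. Let $n$ and $V$ be the dimension and volume of $(X_K,\Delta_K)$, and let $N\Delta_K$ be integral. Fix $c\in(0,1]$. By Theorem \ref{t-known}(b), we may choose:
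\begin{itemize}
\item a rational number $b\in(0,c)$ with $\cF(b)=\cF(c)$;
\item a multiple $m$ of $N$ such that, for all $(Z,\Delta)\in\cF(c)$, the divisor $-m(K_Z+\Delta)$ is very ample and its section ring is generated in degree one.
\end{itemize}

\begin{defn}
Let $D$ be an anticanonical divisor on $(X_{\oK},\Delta_{\oK})$. A model $X$ is \emph{$D$-semistable} if its special fiber is $(b,D|_{X_0})$-semistable, where $D|_{X_0}$ is the restriction of the closure of $D$. Such a model is a vertex of $\fB_c$, by \eqref{e-drop} and the choice of $b$. We write $\fB(D)\subset\fB_c$ for the full subcomplex spanned by the $D$-semistable models.
\end{defn}

\subsection{Lattices induced by models}\label{ss-lattices}
Let $W$ be an $M$-dimensional vector space over $\oK$. A basis $e_1,\dots,e_M$ and a vector $w\in\Q^M$ define a \emph{lattice}
\[
\Lambda(w):=\Big\{\sum a_je_j\ \Big|\ \ord(a_j)\geq w_j\text{ for all }j\Big\}.
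\]
The lattices arising from one basis form an \emph{apartment}. Finitely many bases are always defined over a common finite extension $K'$ of $K$. The corresponding lattices are then rational points of the extended Bruhat--Tits building of ${\rm GL}_M(K')$, whose apartments are copies of $\R^M$.

We use the following standard properties of this building; see \cite{AB08}. Any two chambers lie in an apartment. Two apartments meet in a possibly empty rational polyhedron, on which their rational affine structures agree. The building is a CAT(0) space whose geodesics are the line segments in apartments. In particular, the segment between two lattices is well defined. We call a set of lattices \emph{convex} if it contains the rational points of the segment between any two of its members.

\begin{lem}\label{l-convex}
Let $\cS$ be a non-empty convex set of lattices. The simplicial complex formed by the finite subsets of $\cS$ that lie in a common apartment is contractible.
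\end{lem}

We will repeatedly use the nerve theorem \cite[Theorem 10.6]{Bjo95}. It says that if a simplicial complex is covered by finitely many subcomplexes whose non-empty intersections are all contractible, then it is homotopy equivalent to the nerve of the cover.

\begin{proof}
By Whitehead's theorem, it suffices to place each finite subcomplex $\cK$ inside a contractible subcomplex. Fix $\Lambda_0\in\cS$, and work in the building over a sufficiently large $K'$.

The convex hull of each simplex of $\cK$ is a rational polytope in an apartment. Cut it into finitely many rational polytopes, each contained in a closed chamber. For each piece, take its convex hull with $\Lambda_0$ in an apartment containing both. Let $Q_1,\dots,Q_r$ be these cones together with the convex hulls of the simplices of $\cK$.

All rational points of the $Q_i$ lie in $\cS$, by convexity. The compact polyhedron $\bigcup Q_i$ is star-shaped about $\Lambda_0$, and so it is contractible. Every non-empty intersection of the $Q_i$ is a rational polytope. It is therefore contractible and contains a rational point.

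Let $\widehat Q_i$ be the complex of all finite sets of rational points of $Q_i$. The covers $\{Q_i\}$ and $\{\widehat Q_i\}$ have the same nerve, and the nerve theorem applies to both. Hence $\bigcup\widehat Q_i$ is a contractible subcomplex containing $\cK$.
\end{proof}

For $d\geq1$, set $W_d:=H^0(X_{\oK},-dm(K_{X_{\oK}}+\Delta_{\oK}))$. A vertex $(X,\Delta)$ of $\fB_c$, defined over $R'$, gives lattices
\[
\Lambda_d(X):=H^0\big(X,-dm(K_{X/R'}+\Delta)\big)\otimes_{R'}\oR\subset W_d.
\]
The relative canonical sheaf is intrinsic, so these are actual lattices and not only homothety classes. By the choice of $m$ and Nakayama's lemma, $\Lambda_1(X)$ generates $\bigoplus_d\Lambda_d(X)$. Thus a vertex $X$ is determined by $\Lambda_1(X)$.

Write $\sigma_q$ for the set of $p\in\Q_{\geq0}^{q+1}$ with $\sum p_i=1$. After choosing compatible roots of $t$, each $p\in\sigma_q$ gives a curve $\gamma_p$ in $B_q$, defined by $x_i=t^{p_i}$.

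\begin{lem}\label{l-flat}
Let $\fX$ be a $q$-link whose central fiber has $\delta\geq c$. For $p\in\sigma_q$, let $X^p$ be the model obtained by pulling back along $\gamma_p$. Then for each $d$ there are a basis of $W_d$ and an affine function $w$ such that $\Lambda_d(X^p)=\Lambda(w(p))$ for all $p\in\sigma_q$.
\end{lem}

\begin{proof}
The pushforward of $\cO_\fX(-dm(K_{\fX/B_q}+\Delta_\fX))$ is an equivariant vector bundle that commutes with base change. Choose a homogeneous basis. By the trivialization over $\{t\neq0\}$, its members have the form $x^{a_j}e_j$, where $a_j\in\Z^{q+1}$ and the $e_j$ form a basis of $W_d$. They pull back to the basis $t^{\ip{a_j}p}e_j$ of $\Lambda_d(X^p)$.
\end{proof}

Fix a basis of $W_d$. For a vertex $X$, let $\nu_d(X)$ be the valuation of the determinant of a basis of $\Lambda_d(X)$ with respect to it.

\begin{cor}\label{c-convex}
The lattices $\Lambda_1(X)$ of the $D$-semistable models form a convex set. Each $\nu_d$ is affine along every segment in this set.
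\end{cor}

\begin{proof}
Apply Theorem \ref{t-known}(f) to two $D$-semistable models, with $(1-b)D$ added to the boundary. We get a $1$-link for which all the models $X^p$ are $D$-semistable. Now use Lemma \ref{l-flat}.
\end{proof}

The key point is the following converse to Lemma \ref{l-flat}. It extends S-completeness from two models to any number of them.

\begin{prop}\label{p-link}
Let $X^0,\dots,X^q$ be $D$-semistable models whose lattices $\Lambda_1(X^i)$ lie in a common apartment. Then they are the vertices of a $q$-link whose central fiber has $\delta\geq c$.
\end{prop}

\begin{proof}
Write $\Lambda_1(X^i)=\Lambda(w^i)$ with respect to a basis $e_1,\dots,e_M$ of $W_1$. Enlarge $K'$ so that the models and the basis are defined over it. After enlarging it further and rescaling $\ord$, we may assume that its uniformizer has $\ord(t)=1$ and that $w^i\in\Z^M$ for all $i$.

Set $w(p):=\sum p_iw^i$. By Corollary \ref{c-convex}, for each $p\in\sigma_q$ there is a $D$-semistable model $X^p$ with $\Lambda_1(X^p)=\Lambda(w(p))$. The function $p\mapsto\nu_d(X^p)$ is affine along all segments, and hence affine on $\sigma_q$. Let $p^*$ be the barycenter, and write $(X^*,\Delta^*)$ for $X^{p^*}$.

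\medskip
\noindent\emph{A common monomial basis.}
The lattice $\Lambda_d(X^p)$ is generated by the elements $t^{\ip{w(p)}\alpha}e^\alpha$, where $\alpha$ runs through the multi-indices of degree $d$. Choose a set $I_d$ of multi-indices for which these elements form a basis when $p=p^*$. For any $p$, the elements indexed by $I_d$ span a sublattice of $\Lambda_d(X^p)$. Therefore
\[
\ord\det\big(t^{\ip{w(p)}\alpha}e^\alpha\big)_{\alpha\in I_d}-\nu_d(X^p)\geq0 .
\]
The left side is affine in $p$ and vanishes at $p^*$, so it vanishes identically. Thus the elements indexed by $I_d$ form a basis of $\Lambda_d(X^p)$ for every $p$.

\medskip
\noindent\emph{The family.}
Set $f_j:=x_0^{w^0_j}\cdots x_q^{w^q_j}e_j$. Let $\mathcal A$ be the graded $\cO(B_q)$-algebra generated by the $f_j$, inside the section ring of the pullback of $X_K$ to $\{t\neq0\}$. For a multi-index $\beta$ of degree $d$, write $e^\beta=\sum_{\alpha\in I_d}a_\alpha e^\alpha$ with $a_\alpha\in K'$. The previous paragraph, applied at the vertices of $\sigma_q$, gives
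\[
r_{\alpha,i}:=\ord(a_\alpha)+\ip{w^i}{\beta-\alpha}\geq0\qquad\text{whenever }a_\alpha\neq0.
\]
Since $t=x_0\cdots x_q$, the coefficient of $f^\alpha$ in $f^\beta$ is a unit times $\prod_ix_i^{r_{\alpha,i}}$. It therefore lies in $\cO(B_q)$. Hence $\mathcal A_d$ is free with basis $(f^\alpha)_{\alpha\in I_d}$.

It follows that $\fX:=\Proj\mathcal A$ is flat, projective and equivariant over $B_q$, and that its pullback along $\gamma_p$ is $X^p$. Its central fiber is $X^*_0$. So all fibers are geometrically normal and connected, and $\fX$ is normal.

\medskip
\noindent\emph{The boundary.}
Let $\Delta_\fX$ be the closure of the pullback of $\Delta_K$. Over $\{t\neq0\}$ we have a natural identification
\begin{equation}\label{e-O1}
\cO_\fX(1)=\cO_\fX\big(-m(K_{\fX/B_q}+\Delta_\fX)\big).
\end{equation}
Over the open set $U_i:=\{x_j\neq0\text{ for all }j\neq i\}\simeq\T_q\times\Spec R'$, the family is $\T_q\times X^i$. The $f_j$ restrict to a basis of $\Lambda_1(X^i)$, so \eqref{e-O1} extends over $U_i$. The complement of $\bigcup U_i$ has codimension at least two, so \eqref{e-O1} holds on all of $\fX$. In particular, $-K_{\fX/B_q}-\Delta_\fX$ is $\Q$-Cartier and relatively ample.

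It remains to see that $\Delta_\fX$ does not contain the central fiber. On the smooth locus of $\fX\to B_q$, the divisor $m\Delta_\fX$ is Cartier. Its pullback along $\gamma_{p^*}$ is $m\Delta^*+rX^*_0$ for some $r\geq0$, and $r>0$ exactly when $\Delta_\fX$ contains the central fiber. Pulling back \eqref{e-O1}, we find that $\Lambda(w(p^*))$ generates the sheaf $\cO(-m(K_{X^*}+\Delta^*)-rX^*_0)$ on the smooth locus of $X^*$. Here $K_{X^*}$ is the relative canonical divisor. But $\Lambda(w(p^*))=\Lambda_1(X^*)$ generates $\cO(-m(K_{X^*}+\Delta^*))$. Hence $r=0$.

So the central fiber of $(\fX,\Delta_\fX)$ is $(X_0^*,\Delta_0^*)\in\cF(c)$. By openness and equivariance, $\Delta_\fX$ contains no fiber and all fibers are klt. Thus $\fX$ is the required link.
\end{proof}

\subsection{Proof of Theorem \ref{t-contr}}

\begin{prop}\label{p-cover}
The subcomplexes $\fB(D)$ have the following properties.
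\begin{enumerate}[(1)]
\item Every finite intersection $\fB(D_1)\cap\dots\cap\fB(D_l)$ with $l\geq 1$ is empty or contractible.
\item Every simplex of $\fB_c$ lies in some $\fB(D)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Corollary \ref{c-convex}, $\Lambda_1$ identifies the vertices of the intersection with a convex set of lattices. By Lemma \ref{l-flat} and Proposition \ref{p-link}, its simplices are exactly the finite subsets lying in an apartment. Now apply Lemma \ref{l-convex}.

(2) Let $\fX$ be a $q$-link whose central fiber $(Z,\Delta_Z)$ has $\delta\geq c>b$. Proposition \ref{p-invariant} gives a $\T_q$-eigenvector $f\in H^0(Z,-m'(K_Z+\Delta_Z))$ such that $(Z,\Delta_Z)$ is $(b,\frac1{m'}\dv f)$-semistable. Lift $f$ to a homogeneous section $x^ae$ on $\fX$, where $e$ is a section on the generic fiber $X_{K'}$. Set
\[
D_\fX:=\tfrac1{m'}\dv(x^ae)\qquad\text{and}\qquad D:=\tfrac1{m'}\dv(e).
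\]
By openness and equivariance, $(\fX,\Delta_\fX+(1-b)D_\fX)$ is a family of K-semistable log Fano pairs. The divisor $D_\fX$ contains no fiber, so it restricts to the closure of $D$ on each vertex. Hence all vertices of $\fX$ are $D$-semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-contr}]
The complex $\fB_0$ is the increasing union of the $\fB_c$ with $c>0$. So we may assume $c>0$, and we use the notation above.

(1) Proposition \ref{p-invariant}, applied over $\oK$ with trivial torus, gives $D$ such that $(X_{\oK},\Delta_{\oK})$ is $(b,D)$-semistable. By Theorem \ref{t-known}(e), there is a $D$-semistable model. So $\fB_c$ is not empty.

Let $\cK\subset\fB_c$ be a non-empty finite subcomplex. As before, it suffices to find a contractible subcomplex containing it. By Proposition \ref{p-cover}(2), there are $D_1,\dots,D_l$ with
\[
\cK\subset\fB(D_1)\cup\dots\cup\fB(D_l)
\]
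and with each $\fB(D_i)$ non-empty. By Theorem \ref{t-known}(a), the geometric generic fiber is $(b,D_i)$-semistable for every $i$. Condition \eqref{e-bD} is convex in $D$, so the geometric generic fiber is $(b,D_s)$-semistable for all rational $s\in\Sigma$. By Theorem \ref{t-known}(e), there is a $D_s$-semistable model for each such $s$.

For a vertex $X$ of $\fB_c$, let $P(X)\subset\Sigma$ be the closure of the set of rational $s$ for which $X$ is $D_s$-semistable. Choose $m_0$ with all $m_0D_i$ integral, and apply Proposition \ref{p-walls} to the special fibers. It shows that the non-empty sets $P(X)$ form a finite collection $P_1,\dots,P_r$ of rational polytopes. It also shows that $X$ is $D_s$-semistable for every rational $s\in P(X)$. The $P_j$ contain all rational points of $\Sigma$, so they cover $\Sigma$.

Choose a rational triangulation of $\Sigma$ in which every $P_j$ is a subcomplex, and let $U$ be its set of vertices. Then
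\[
\fB':=\bigcup_{u\in U}\fB(D_u)
\]
contains $\cK$. By Proposition \ref{p-cover}(1), $\fB'$ is homotopy equivalent to the nerve $\mathcal N$ of this cover.

A subset of $U$ is a simplex of $\mathcal N$ exactly when it is contained in some $P_j$. So $\mathcal N$ is covered by the full simplices on the sets $U\cap P_j$. An intersection of the $P_j$ is non-empty exactly when it contains a point of $U$. Hence this cover of $\mathcal N$ has the same nerve as the cover $\{P_j\}$ of $\Sigma$. The nerve theorem applies to both covers, and gives
\[
\fB'\simeq\mathcal N\simeq\Sigma .
\]
Since $\Sigma$ is contractible, this proves (1).

(2) Let $X$ be a vertex, and set $\eta:=\eta(X_0,\Delta_0)$. If $\eta>1-c$, then $X$ is the only vertex by Theorem \ref{t-main}(1). If $0\leq\eta\leq1-c$, then Lemmas \ref{l-lower} and \ref{l-realize} give a second vertex. If $\eta<0$, then $(X_0,\Delta_0)$ is K-unstable, and Theorem \ref{t-known}(c) and Lemma \ref{l-realize} give a second vertex.

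(3) Let $X$ and $X'$ be vertices. Fix a multiple $m_0$ of $m$ with $1/m_0\leq1-b/c$. Apply the last sentence of Proposition \ref{p-invariant} to the two special fibers, and lift the resulting sections. This gives $D_1$ and $D_2$, with $m_0D_i$ integral, such that $X\in\fB(D_1)$ and $X'\in\fB(D_2)$.

Now run the construction in (1) with $l=2$. The $P_j$ are closed intervals covering a segment. By Proposition \ref{p-walls}, their number $r$ is bounded in terms of $n,N,V$ and $c$. Two models whose intervals meet are $D_s$-semistable for a common rational $s$. They are then equal or adjacent, by Theorem \ref{t-known}(f). Hence $X$ and $X'$ are at distance at most $r+1$.
\end{proof}

\end{document}
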